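\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mod}{{\mathfrak M}}
\newcommand{\Per}{\operatorname{\sf Per}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
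\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Degenerate twistor spaces\\[2mm] beyond semipositive forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
A smooth semipositive $(1,1)$-form on a hyperk\"ahler manifold defines
Verbitsky's degenerate twistor family over $\C$. We show that such a family
exists for every isotropic closed positive current with $C^1$ potentials,
that all its fibers are K\"ahler, and that it is a limit of twistor families.
No Lagrangian fibration is assumed. The exponent $1$ is optimal: for each
$\gamma<1$ the statement fails for a current with $C^\gamma$ potentials on a K3
surface. For an arbitrary parabolic class, we compute the radius of the
largest disc over which the family exists. When $b_2\geq5$, this radius is
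infinite for all real divisor classes and for almost all pairs (manifold,
class). For a Baire generic pair of K3 type it is zero.
\end{quote}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Semipositive forms and parabolic classes}

All hyperk\"ahler manifolds below are compact, K\"ahler and simple. We fix such
a manifold $(M,I)$, write $q$ for its Bogomolov--Beauville--Fujiki form, and put
$q(x):=q(x,x)$. The holomorphic symplectic form $\Omega$ is scaled so that
$q(\Omega,\bar\Omega)=2$. A non-zero nef class $\alpha$ with $q(\alpha)=0$ is
called {\bf parabolic}. A smooth closed $(1,1)$-form $\eta\geq0$ in a parabolic
class is called {\bf semipositive}.

The main theorem of \cite{V1} (Theorems 3.10 and 3.18 there) says that, for
semipositive $\eta$ and every $t\in\C$, the form $\Omega+t\eta$ is
holomorphically symplectic for a complex structure $I_t$. These structures make
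up a holomorphic family $\Tw_\eta(M)\to\C$.

Verbitsky expected all $(M,I_t)$ to be K\"ahler (\cite[Remark 1.12]{V1}). When
$\eta$ comes from the base of a Lagrangian fibration, this was proved by
Soldatenkov and Verbitsky \cite{SV1}, after partial results of Markman
\cite{M2} and Abasheva--Rogov \cite{AR}. In view of the recent proofs of the SYZ
conjecture (\cite{EM}, \cite{O}; we do not use them), this accounts for the
rational parabolic classes.

Irrational classes raise two further questions. First, there are semipositive
forms unrelated to any fibration. The K3 surfaces of Koike and Uehara
\cite{KU}, which need not be elliptic, contain an open set with a proper
pluriharmonic map $u$ to an interval. Multiplying $du\wedge d^cu$ by a bump
function of $u$ gives a semipositive form. One would like a K\"ahlerness
theorem, in all dimensions, which does not refer to a fibration.

Second, a parabolic class need not contain a semipositive form at all
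(\cite[Theorem 1.5]{FT1}). In \cite[Subsections 1.2 and 1.3]{V1} a deformation is
attached to any parabolic class, and described as a limit of twistor families.
That description concerns the periods. The moduli space is not Hausdorff, and we
shall see that the periods can converge while the families do not.

Let $D_R:=\{t\in\C\mid |t|<R\}$, where $0<R\leq\infty$.

\begin{definition}\label{def}
Let $\alpha$ be a parabolic class on $M$. A {\bf degenerate twistor family} of
$(M,\alpha)$ over $D_R$ is a smooth proper holomorphic family
$\mathcal X\to D_R$ with central fiber $M$, such that every fiber $X_t$ is
hyperk\"ahler, $H^{2,0}(X_t)$ is spanned by $[\Omega]+t\alpha$, and $\alpha$ is nef
on $X_t$. We call $\mathcal X$ a {\bf degenerate twistor space}.
\end{definition}

Theorem \ref{radius} shows that these families are exactly the limits of the
twistor families of $M$, as the K\"ahler class tends to $\alpha$. The meaning of
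the limit is given in Subsection \ref{twistor}.

\subsection{Degenerate twistor spaces of positive currents}

\begin{theorem}\label{main}
Let $T\neq0$ be a closed positive $(1,1)$-current on a hyperk\"ahler manifold
$M$, with local potentials of class $C^1$. Assume that its class $\alpha$
satisfies $q(\alpha)=0$.
\begin{itemize}
\item[(a)] The pair $(M,\alpha)$ has a unique degenerate twistor family over $\C$.
For every K\"ahler class $\kappa$, it is the limit of the twistor families of
$\alpha+\epsilon\kappa$ as $\epsilon\to0$.
\item[(b)] If $T=\eta$ is smooth, this family is $\Tw_\eta(M)$. In particular,
$(M,I_t)$ is K\"ahler for every semipositive form $\eta$ and every $t\in\C$.
\end{itemize}
If the potentials are only Lipschitz, (a) holds over a disc of positive radius.
\end{theorem}

The proof is in Section \ref{currents}. For the K\"ahler property in (b) we adapt
the strategy of \cite{SV1}, and use their theorem on Hermitian symplectic limits.
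Part (a) needs a different method, because $\Omega+tT$ no longer defines a tensor
$I_t$.

No H\"older exponent below $1$ suffices. Thus H\"older regularity, as proposed in
\cite[Conjecture 1.9]{V1}, does not produce a degenerate twistor space over $\C$.

\begin{theorem}\label{sharp}
For every $0<\gamma<1$ there exist a K3 surface $M$ and a parabolic class
$\alpha$ which contains a closed positive current with $C^\gamma$ potentials, such
that $(M,\alpha)$ has no degenerate twistor family over $\C$.
\end{theorem}

This is proved in Section \ref{example}.

\subsection{The radius of convergence of twistor families}

Theorem \ref{main} rests on a criterion which holds for all parabolic classes.
Let $\Delta\subset H^2(M,\Z)$ be the set of primitive MBM classes, of any Hodge
type (Subsection \ref{mbm}). For a K3 surface these are the classes of square
$-2$. Fix a K\"ahler class $\kappa$. For $\delta\in\Delta$ with
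$q(\delta,\alpha)\neq0$, put
\[
t_\delta:=-\frac{q(\delta,\Omega)}{q(\delta,\alpha)},\qquad
s_\delta:=-\frac{q(\delta,\kappa)}{q(\delta,\alpha)}.
\]
Thus $\delta$ is orthogonal to $\Omega+t_\delta\alpha$ and to
$\kappa+s_\delta\alpha$. With $\inf\emptyset=\infty$, define {\bf the radius} of
$\alpha$ as
\[
\rho(M,\alpha):=\lim_{s\to+\infty}\inf\{|t_\delta|\ \mid\ s_\delta\geq s\}
\in[0,\infty].
\]

\begin{theorem}\label{radius}
Let $\alpha$ be a parabolic class on a hyperk\"ahler manifold $M$, and
$0<R\leq\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $(M,\alpha)$ has a degenerate twistor family over $D_R$.
\item[(ii)] $R\leq\rho(M,\alpha)$.
\item[(iii)] The twistor families of $\alpha+\epsilon\kappa$ converge over $D_R$ as
$\epsilon\to0$.
\item[(iv)] The twistor families of some sequence of K\"ahler classes
$\omega_j\to\alpha$ converge over $D_R$.
\end{itemize}
The family in (i) is unique, and is the limit in (iii) and (iv). In particular,
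$\rho(M,\alpha)$ is independent of $\kappa$.
\end{theorem}

Let $\mathcal P$ be the manifold of pairs $(P,\alpha)$, where $P$ is a point of the
period domain and $\alpha\neq0$ lies on the boundary of its positive cone. Outside
a meagre subset of measure zero the Picard group vanishes. Then $P$ determines
the manifold and $\alpha$ is parabolic, so the radius is defined.

\begin{theorem}\label{generic}
Assume that $b_2(M)\geq5$.
\begin{itemize}
\item[(a)] Every parabolic class in $\NS(M)\otimes\R$ has infinite radius.
\item[(b)] The radius is infinite almost everywhere on $\mathcal P$.
\item[(c)] If $\Delta\neq\emptyset$, the radius is zero on a residual subset of
$\mathcal P$.
\end{itemize}
\end{theorem}

Part (a) applies, for instance, to the classes on projective K3 surfaces which by
\cite[Theorem 1.5(b)]{FT1} contain no semipositive form. For the classes in (c),
no sequence of twistor families with $\omega_j\to\alpha$ converges over any disc
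$D_R$.

\begin{remark}
Two points are left open. We do not know whether Lipschitz potentials force the
radius to be infinite. Also, $\Tw_\eta(M)$ has a canonical smooth trivialization
$M\times\C$, and we construct no analogue of it for non-smooth currents.
\end{remark}

\section{Moduli of hyperk\"ahler manifolds}

\subsection{Periods and MBM classes}\label{mbm}

Let $V:=H^2(M,\R)$; the form $q$ has signature $(3,b_2-3)$. Let $\Mod$ be the
connected component of $M$ in the moduli space of marked hyperk\"ahler manifolds.
It is a non-Hausdorff complex manifold, whose charts are Kuranishi spaces. By
\cite[Theorem 1.1]{M3}, every holomorphic map $D_R\to\Mod$ comes from a marked
family, unique up to isomorphism. We identify such maps with families.

The period map $\Per:X\mapsto H^{2,0}(X)$ is a local biholomorphism from $\Mod$ to
the period domain. We also regard a period $[\Omega']$ as the oriented positive
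plane $P=\langle\Re\Omega',\Im\Omega'\rangle$. The {\bf $(1,1)$-part} of $x\in V$ is
its orthogonal projection to $P^\bot$. The {\bf positive cone} $\Pos_P$ is the
component of $\{x\in P^\bot\mid q(x)>0\}$ which contains the K\"ahler classes. It
depends only on $P$, and does so continuously. The monodromy group has finite
index in $O(H^2(M,\Z),q)$ (\cite{V2}).

The next statement combines the global Torelli theorem (\cite{V2}, \cite{M1}) with
results of Amerik and Verbitsky (\cite{AV1}, and \cite{AV2} for (c)). See also the
summary in \cite[Section 2.1]{SV2}.

\begin{theorem}\label{torelli}
There is a monodromy invariant set $\Delta=-\Delta$ of primitive integral classes of
negative square, called {\bf MBM classes}, with the following properties. Put
$\Delta_P:=\Delta\cap P^\bot$.
\begin{itemize}
\item[(a)] For every period $P$, taking the K\"ahler cone is a bijection from
$\Per^{-1}(P)$ to the set of connected components of
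$\Pos_P\setminus\bigcup_{\delta\in\Delta_P}\delta^\bot$.
\item[(b)] If $X\in\Mod$ and $\NS(X)$ is generated by $\delta\in\Delta$, then $X$
contains a curve $Z$ with $\int_Zx=c\,q(\delta,x)$ for all $x\in V$, where $c\neq0$.
\item[(c)] If $b_2\geq5$, then $\Delta$ is a finite union of monodromy orbits. In
particular, $q$ is bounded on $\Delta$. \epf
\end{itemize}
\end{theorem}

\begin{definition}
A class $x\in V$ {\bf tames} $X\in\Mod$ if its $(1,1)$-part is a K\"ahler class on $X$.
\end{definition}

\begin{claim}\label{signs}
\begin{itemize}
\item[(a)] The set of $X\in\Mod$ tamed by a given class is open.
\item[(b)] Suppose that the $(1,1)$-part of $x$ lies in $\Pos_P$, and
$q(\delta,x)\neq0$ for all $\delta\in\Delta_P$. Then $x$ tames exactly one $X$ with
period $P$. Two such classes tame the same $X$ if and only if their products with
each $\delta\in\Delta_P$ have the same sign.
\item[(c)] If $x$ tames $X$, a class $\alpha\in\bar{\Pos_P}$ is nef on $X$ if and only
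if $q(\delta,\alpha)q(\delta,x)\geq0$ for all $\delta\in\Delta_P$.
\end{itemize}
\end{claim}

\pf Part (a) is the openness of the K\"ahler condition in families. For
$\delta\in\Delta_P$, the number $q(\delta,x)$ depends only on the $(1,1)$-part of $x$.
So (b) and (c) follow from Theorem \ref{torelli}(a) and convexity of $\Pos_P$. \epf

\subsection{Twistor families and their limits}\label{twistor}

Let $\omega$ be a K\"ahler class on $M$, and $(I,J,K)$ the corresponding
hyperk\"ahler structure. The period map identifies the sphere of induced complex
structures $aI+bJ+cK$ with the conic in
$\mathbb P\langle\Omega,\bar\Omega,\omega\rangle$. Removing $-I$, we get
{\bf the twistor family} $\tau_\omega:\C\to\Mod$, parametrized by
\begin{equation}\label{conic}
\Per\tau_\omega(t)=\Big[\Omega+t\omega-\frac{t^2}{4}\,q(\omega)\bar\Omega\Big].
\end{equation}
The $(1,1)$-part of $\omega$ for $aI+bJ+cK$ is $a$ times the K\"ahler class of this
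structure. Computing its square from \eqref{conic} gives
$a=\frac{4-|t|^2q(\omega)}{4+|t|^2q(\omega)}$. Therefore
\begin{equation}\label{hemisphere}
\omega\text{ tames }\tau_\omega(t)\text{ whenever }|t|^2q(\omega)<4.
\end{equation}

\begin{definition}
Families $\xi_j:D_R\to\Mod$ {\bf converge} to a family $\xi:D_R\to\Mod$ if, for each
$t_0\in D_R$ and each open set $\mathcal U\ni\xi(t_0)$, some neighbourhood of $t_0$ is
mapped into $\mathcal U$ by all $\xi_j$ with $j$ large.
\end{definition}

In other words, locally on the base, all these families are pulled back from a single
Kuranishi family by uniformly convergent maps.

\section{Limits of twistor families}

Scale $\kappa$ so that $q(\kappa,\alpha)=1$. Let $P_t$ be the period
$[\Omega+t\alpha]$, and write $\Delta_t$, $\Pos_t$ for $\Delta_{P_t}$, $\Pos_{P_t}$. By
continuity, $\alpha\in\bar{\Pos_t}$ for all $t$. The $(1,1)$-part of
\[ x_s:=\kappa+s\alpha \]
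at $P_t$ has square $q(\kappa)+2s-|t|^2$, and its product with $\alpha$ is $1$. Hence
it lies in $\Pos_t$ when $2s\geq|t|^2$.

The set $\Delta_t$ consists of two kinds of classes. Those with $q(\delta,\alpha)=0$ are
the same for all $t$, and satisfy $q(\delta,x_s)=q(\delta,\kappa)\neq0$. The others have
$t_\delta=t$ and satisfy
\begin{equation}\label{cross}
q(\delta,x_s)=(s-s_\delta)\,q(\delta,\alpha).
\end{equation}

\subsection{Existence, uniqueness and convergence}

Here we prove Theorem \ref{radius}. Condition (ii) says that, for each $R'<R$, the
numbers $s_\delta$ with $|t_\delta|\leq R'$ are bounded from above.

\medskip

\noindent{\bf Step 1: uniqueness.} Let $\xi$ be a degenerate twistor family and
$\delta\in\Delta_t$. If $q(\delta,\alpha)\neq0$, the sign of $\delta$ on the K\"ahler cone
of $\xi(t)$ is that of $q(\delta,\alpha)$, because $\alpha$ is nef. If
$q(\delta,\alpha)=0$, this sign is locally constant in $t$ by Claim \ref{signs}(a), so it
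is the sign of $q(\delta,\kappa)$. These signs determine $\xi(t)$.

\medskip

\noindent{\bf Step 2: (ii) implies (i).} Given $0<R'<R$, choose $s$ such that
\begin{equation}\label{choice}
2s\geq R'^2,\qquad s>s_\delta\ \text{ whenever }|t_\delta|\leq R'.
\end{equation}
For $|t|<R'$, the class $x_s$ is not orthogonal to any $\delta\in\Delta_t$. It therefore
tames a unique $\xi(t)\in\Mod$ with period $P_t$. By \eqref{cross}, $\xi(t)$ does not change
when $s$ increases, so $\xi$ is defined on all of $D_R$. We have $\xi(0)=M$, and
$\alpha=\lim x_s/s$ is nef on $\xi(t)$. A local section of $\Per$ through $\xi(t_0)$
consists, near $\xi(t_0)$, of manifolds tamed by $x_s$. Near $t_0$ it must then agree with
$\xi$, so $\xi$ is holomorphic.

\medskip

\noindent{\bf Step 3: (ii) implies (iii).} Let $|t_0|<R'<R$, and choose $s$ as in
\eqref{choice}. Let $\mathcal U\ni\xi(t_0)$ be an open set so small that $x_s$ tames all its
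points. Put $\omega=\alpha+\epsilon\kappa$. For $t$ near $t_0$ and small $\epsilon<1/s$, some
$X\in\mathcal U$ has the same period as $\tau_\omega(t)$. We claim that $X=\tau_\omega(t)$.

Otherwise, by \eqref{hemisphere} and Claim \ref{signs}(b), some $\delta\in\Delta$ orthogonal to
this period satisfies
\[
q(\delta,\kappa+s\alpha)<0<q(\delta,\kappa+\epsilon^{-1}\alpha).
\]
Then $q(\delta,\alpha)>0$ and $s_\delta>s>0$. In particular $q(\delta,\kappa)<0$, and so
$0<q(\delta,\omega)<q(\delta,\alpha)$. Pairing $\delta$ with \eqref{conic}, we obtain
\[
\Big(1-\frac{|t|^2q(\omega)}4\Big)|q(\delta,\Omega)|\leq|t|\,q(\delta,\omega)
\leq|t|\,q(\delta,\alpha).
\]
Since $q(\omega)\to0$, this gives $|t_\delta|\leq R'$ once $|t-t_0|$ and $\epsilon$ are below a
bound independent of $\delta$. This contradicts \eqref{choice}.

\medskip

\noindent{\bf Step 4: (iv) implies (i).} Clearly (iii) implies (iv). Suppose that
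$\tau_{\omega_j}$ converge to $\xi$. Then $\Per\xi(t)=P_t$ by \eqref{conic}. Also $\xi(0)=M$,
because every neighbourhood of $\xi(0)$ contains $M$.

Let $x$ tame $\xi(t_0)$, and let $\delta\in\Delta_{t_0}$ satisfy $q(\delta,\alpha)\neq0$. The
polynomials $q(\delta,\Omega+t\omega_j-\frac{t^2}4q(\omega_j)\bar\Omega)$ converge to
$(t-t_0)q(\delta,\alpha)$, so they have roots $t_j\to t_0$. For large $j$, both $x$ and
$\omega_j$ tame $\tau_{\omega_j}(t_j)$, and $\delta$ has type $(1,1)$ on this manifold. Hence
$q(\delta,\omega_j)q(\delta,x)>0$. In the limit, $q(\delta,\alpha)q(\delta,x)\geq0$. By Claim
\ref{signs}(c), $\alpha$ is nef on $\xi(t_0)$.

\medskip

\noindent{\bf Step 5: (i) implies (ii).} Let $\xi$ be the family. Each $t_0\in D_R$ has a compact
neighbourhood $Q$ such that a single class $x$ tames $\xi(t)$ for all $t\in Q$. It suffices to
bound $s_\delta$ from above when $t_\delta\in Q$. Choose the sign of $\delta$ so that
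$q(\delta,\alpha)>0$. Then $q(\delta,x)>0$, since $\alpha$ is nef on $\xi(t_\delta)$.

Let $b_2\geq5$, and fix $s$ with $2s\geq\max_Q|t|^2$. If $s_\delta>s$, then $q(\delta,x_s)<0$. So
$\delta$ is orthogonal to one of the spaces $P_t+\R v$, with $t\in Q$ and $v$ in the segment
$[x,x_s]$. These form a compact family of positive $3$-planes, whose orthogonal complements are
negative definite. As $q(\delta)$ is bounded, there are only finitely many such $\delta$.

The only other case is $b_2=4$. Then $V=P_t\oplus\langle\kappa,\alpha\rangle$, and
$x\equiv c\kappa+m(t)\alpha$ modulo $P_t$, where $c=q(x,\alpha)>0$ and $m$ is continuous. The
inequality $q(\delta,x)>0$ reads $s_\delta<m(t_\delta)/c$. \epf

\begin{remark}
Without the nef condition, the line $t\mapsto P_t$ can always be lifted to $\Mod$. Take a K\"ahler
class $x$ on $M$ outside a suitable countable union of hyperplanes. Then, for every $t$, the class
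$x+\frac12|t|^2q(x,\alpha)\alpha$ satisfies the assumptions of Claim \ref{signs}(b) at $P_t$, and
this gives a lift. In general such a lift depends on $x$, and is not a limit of the twistor
families of $M$.
\end{remark}

\subsection{Divisor classes and generic classes}

We now prove Theorem \ref{generic}. On $V$ we use the linear coordinates
\[
p=q(\cdot,\Omega)\in\C,\qquad a=q(\cdot,\kappa),\qquad b=q(\cdot,\alpha),
\]
together with the projection $\nu$ to the negative definite space
$\langle P_0,\kappa,\alpha\rangle^\bot$. In these coordinates
$q=|p|^2+2ab-q(\kappa)b^2-|\nu|^2$. For $\delta\in\Delta$ with $b\neq0$, this becomes
\[
-q(\delta)=b^2\big(2s_\delta+q(\kappa)-|t_\delta|^2\big)+|\nu|^2 .
\]
The left side is bounded. So, if $\rho(M,\alpha)<\infty$, there are $\delta_j\in\Delta$ with
\begin{equation}\label{sequence}
s_{\delta_j}\to+\infty,\qquad 0\neq b_j\to0,\qquad p_j=O(|b_j|),\qquad \nu_j=O(1).
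\end{equation}

\noindent{\bf Proof of (a):} Assume \eqref{sequence}. The functionals $q(\delta_j,\cdot)$ are
bounded on $\alpha^\bot$, hence on its subspace $\NS(M)^\bot$. This subspace is rational and the
$\delta_j$ are integral, so only finitely many functionals on it occur. It contains $P_0$, so the
sequence $p_j$ takes finitely many values. Thus $p_j=0$ for large $j$. Then
$\delta_j\in\Delta_0$ is orthogonal to the K\"ahler class $\kappa+s_{\delta_j}\alpha$, which
contradicts Theorem \ref{torelli}(a).

\medskip

\noindent{\bf Proof of (b):} Let $G$ be the identity component of $SO(V)$, and $\Gamma\subset G$
its intersection with the monodromy group. This is an arithmetic lattice, and $G$ acts transitively
on $\mathcal P$. Suppose that $g^{-1}(P_0,\alpha)$ has trivial Picard group and finite radius. By
\eqref{sequence}, for some integer $k$ the set $g\Delta$ has infinitely many points in
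\[
Z_k:=\{0<|b|\leq1,\ |p|\leq k|b|,\ |\nu|\leq k\}.
\]

Fix $\delta\in\Delta$. Where $b\neq0$, the invariant measure on the quadric $\{q=q(\delta)\}$ is
$\mu=|b|^{-1}dp\,db\,d\nu$. Integration in $p$ contributes $\pi k^2b^2$, so $\mu(Z_k)<\infty$. The
stabilizer $G_\delta$ is semisimple, so $\Gamma_\delta$ has finite covolume in it, by the theorem of
Borel and Harish-Chandra. Unfolding the integral gives
\[
\int_{G/\Gamma}\#(g\Gamma\delta\cap Z_k)\,dg
=\operatorname{vol}(G_\delta/\Gamma_\delta)\,\mu(Z_k)<\infty .
\]
Since $\Delta$ is a finite union of $\Gamma$-orbits, for almost every $g$ all the sets
$g\Delta\cap Z_k$ are finite.

\medskip

\noindent{\bf Proof of (c):} Choose $\kappa(P)\in\Pos_P$ continuously in $P$; no normalization is
needed here. Let $O_k\subset\mathcal P$ be the open set where some $\delta\in\Delta$ has $s_\delta>k$
and $|t_\delta|<1/k$. It suffices to show that each $O_k$ is dense.

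The set $\Delta$ is infinite, because $\Gamma$ is Zariski dense, and $q$ is bounded on it. Its limit
directions therefore form a non-empty closed $\Gamma$-invariant subset of the isotropic quadric in
$\mathbb PV$. A lattice acts minimally on the quotient of $G$ by a parabolic subgroup
(\cite[Lemma 8.5]{Mo}), so this subset is the whole quadric.

Thus, given $(P,\alpha)\in\mathcal P$, there are positive multiples $y_j$ of classes
$\delta_j\in\Delta$ with $y_j\to\alpha$. Put $P_j:=(P+\R\kappa(P))\cap y_j^\bot$, oriented so that
$P_j\to P$, and $\kappa_j:=\kappa(P_j)$. As $q(y_j)<0$, there are positive $\epsilon_j\to0$ such that
$\alpha_j:=y_j+\epsilon_j\kappa_j$ is isotropic. Then $(P_j,\alpha_j)\to(P,\alpha)$ and
$q(y_j,\alpha_j)=-\epsilon_jq(\kappa_j,\alpha_j)$. At the point $(P_j,\alpha_j)$ we get
$t_{\delta_j}=0$ and $s_{\delta_j}\sim1/\epsilon_j$, so this point lies in $O_k$ for large $j$. \epf

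\section{Currents with $C^1$ potentials}\label{currents}

A class $\delta$ with bounded $t_\delta$ and large $s_\delta$ gives a curve which is holomorphic for a
complex structure close to $I$, and on which $\alpha$ is negative. We shall bound this negativity by the
mass of $T$ on small balls.

\subsection{Positive forms and almost complex lines}

The following lemma uses de Rham's smoothing by averaging over diffeomorphisms. As in Demailly's
regularization \cite{D}, the loss of positivity is controlled by a quantity of Lelong type.

\begin{lemma}\label{average}
Let $(M,I)$ be a compact Hermitian manifold of real dimension $m$, and $C_0>0$. There are $C,r_0>0$ with
the following property. For every smooth closed $(1,1)$-form $\theta\geq0$ and $0<r<r_0$, there is a
closed real $2$-form $\theta_r$, cohomologous to $\theta$, such that
\[
\theta_r(v,w)\geq-Cr^{2-m}\int_{B(x,Cr)}\tr\theta
\]
for all $v,w\in T_xM$ with $|v|=1$ and $|w-Iv|\leq C_0r$.
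\end{lemma}

\pf Choose vector fields $X_1,\dots,X_N$ which span $TM$ at every point. For $a\in\R^N$, let $\Phi_a$ be the
time one flow of $\sum a_iX_i$. Let $\theta_r$ be the average of $\Phi_a^*\theta$ over the ball $|a|\leq r$.
It is closed and cohomologous to $\theta$.

The differential $D\Phi_a$ commutes with $I$ up to $O(|a|)$. So, with $v'=D\Phi_a(v)$, we have
$D\Phi_a(w)=I(v'+y)$, where $|y|=O(r)$. The symmetric form $h=\theta(\cdot,I\cdot)$ is semidefinite, hence
\[
\Phi_a^*\theta(v,w)=h\big(v'+\tfrac y2,v'+\tfrac y2\big)-\tfrac14h(y,y)
\geq-C'r^2\,(\tr\theta)(\Phi_a(x)).
\]
The maps $a\mapsto\Phi_a(x)$ are submersions near $0$, uniformly in $x$. They send the normalized Lebesgue
measure on $\{|a|\leq r\}$ to a measure supported in a ball $B(x,C''r)$, with density at most $C''r^{-m}$.
Averaging the inequality finishes the proof. \epf

\subsection{An inequality for MBM classes}

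Let $\omega$ be the Ricci-flat K\"ahler form in $\kappa$. Write $T=\theta_0+dd^c\phi$ with $\theta_0$ smooth.
When $\phi$ is continuous, Richberg's theorem \cite{R} provides, for each $\epsilon>0$, a smooth function
$\phi_\epsilon$ with
\begin{equation}\label{richberg}
|\phi_\epsilon-\phi|\leq\epsilon,\qquad \theta_0+\epsilon\omega+dd^c\phi_\epsilon>0 .
\end{equation}
In particular, the class $\alpha$ of $T$ is nef.

\begin{proposition}\label{inequality}
Suppose that $\phi$ is $C^1$ (respectively, Lipschitz). There is a function $e(r)=o(r)$ (respectively,
$O(r)$) such that, for all small $r>0$ and all $\delta\in\Delta$ with $q(\delta,\kappa)>0$,
\[
|q(\delta,\Omega)|\leq r\,q(\delta,\kappa)\quad\Longrightarrow\quad
q(\delta,\alpha)\geq-e(r)\,q(\delta,\kappa).
\]
\end{proposition}

\pf {\bf Step 1: a curve.} Put $p=q(\delta,\Omega)$. By \eqref{conic}, $\delta$ has type $(1,1)$ on
$\tau_\kappa(-py)$ if the real number $y$ satisfies
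\[
1-y\,q(\delta,\kappa)-\tfrac14y^2|p|^2q(\kappa)=0.
\]
This equation has a root with $0<y\leq1/q(\delta,\kappa)$. So $\delta$ has type $(1,1)$ on a twistor fiber
$\tau_\kappa(u)$ with $|u|\leq r$. The complex structure tensor of this fiber differs from $I$ by $O(r)$,
uniformly on $M$.

By the local Torelli theorem, an arbitrarily small further deformation has N\'eron--Severi group $\Z\delta$. We
obtain a complex structure $I'$ with this property and with $|I'-I|\leq C_0r$, where $C_0$ does not depend on
$\delta$ or $r$. By Theorem \ref{torelli}(b), there is an $I'$-holomorphic curve $Z$ with
$\int_Zx=c\,q(\delta,x)$. For small $r$ we have $\omega(v,I'v)\geq\frac12|v|^2$, so $c>0$.

\medskip

\noindent{\bf Step 2: the mass of small balls.} Let $\theta$ be the form in \eqref{richberg} with
$\epsilon=r^2$. We work in a fixed finite holomorphic atlas, and write $\nabla^2$ for the Euclidean Laplacian.
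Let $\chi\geq0$ be a cutoff function equal to $1$ on $B(x,Cr)$, supported in $B(x,2Cr)$, with second derivatives
$O(r^{-2})$. For any affine function $l$,
\[
\int\chi\,\nabla^2\phi_\epsilon=\int(\phi_\epsilon-l)\,\nabla^2\chi
\leq C'r^{m-2}\Big(r^2+\sup_{B(x,2Cr)}|\phi-l|\Big).
\]
If $\phi$ is $C^1$, take for $l$ its first order Taylor polynomial; the supremum is $o(r)$, uniformly in $x$. If
$\phi$ is Lipschitz, take $l=\phi(x)$; the supremum is $O(r)$. The form $\theta_0+\epsilon\omega$ has mass $O(r^m)$
on this ball, and the traces of a positive form in different metrics are comparable. Hence
$r^{2-m}\int_{B(x,Cr)}\tr\theta$ is $o(r)$, respectively $O(r)$, uniformly in $x$.

\medskip

\noindent{\bf Step 3.} Lemma \ref{average} now gives $\theta_r(v,I'v)\geq-e_1(r)|v|^2$, where $e_1(r)\geq0$ is
$o(r)$, respectively $O(r)$, and is independent of $\delta$. Thus $\theta_r+2e_1(r)\omega$ is non-negative on
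$I'$-complex lines. Its class is $\alpha+e(r)\kappa$, where $e(r)=r^2+2e_1(r)$. Integrating over $Z$, we get
$q(\delta,\alpha+e(r)\kappa)\geq0$. \epf

\noindent{\bf Proof of Theorem \ref{main}(a):} Suppose that $\rho(M,\alpha)<R<\infty$. Then there are
$\delta\in\Delta$ with $|t_\delta|\leq R$ and $s_\delta$ arbitrarily large. Choose the sign of $\delta$ so that
$q(\delta,\kappa)>0$, and put $r=R/s_\delta$. Then
\[
|q(\delta,\Omega)|\leq r\,q(\delta,\kappa),\qquad
q(\delta,\alpha)=-\frac rR\,q(\delta,\kappa).
\]
By Proposition \ref{inequality}, $e(r)/r\geq1/R$ for arbitrarily small $r$. For $C^1$ potentials this is impossible,
so $\rho(M,\alpha)=\infty$. For Lipschitz potentials it bounds $R$ from below, so $\rho(M,\alpha)>0$. It remains to
apply Theorem \ref{radius}. \epf

\subsection{Semipositive forms and the K\"ahler property}

A complex manifold $(M,I')$ is {\bf Hermitian symplectic} if it has a closed real $2$-form $\beta$ with
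$\beta(v,I'v)>0$ for all $v\neq0$.

\begin{theorem}[{\cite[Theorem 1.4]{SV1}}]\label{SV}
Let a holomorphically symplectic complex structure $I'$ on $M$ be a limit of complex structures of hyperk\"ahler type.
If $(M,I')$ is Hermitian symplectic, it is K\"ahler. \epf
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}(b):} Recall that $T^{0,1}(M,I_t)=\ker(\Omega+t\eta)$, and that $\eta$ has type
$(1,1)$ for every $I_t$ (\cite[Lemma 3.16]{V1}). At a given point of $M$, the symmetric forms $\eta(\cdot,I_t\cdot)$ all
have the same kernel $\ker\eta$. Their signature is therefore independent of $t$, and $\eta(v,I_tv)\geq0$, with equality
only for $v\in\ker\eta$.

For such $v$, the vector $v+\sqrt{-1}\,Iv$ is annihilated by both $\Omega$ and $\eta$. Hence $I_tv=Iv$, and
$\omega(v,I_tv)=|v|^2$. By compactness of the unit tangent bundle, $\omega+s\eta$ is a Hermitian symplectic form on
$(M,I_t)$ for large $s$.

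The set of $t$ for which $(M,I_t)$ is K\"ahler is open, by the Kodaira--Spencer stability theorem. Its connected component
containing $0$ is closed by Theorem \ref{SV}, so it is all of $\C$. Since $\eta\geq0$ on $(M,I_t)$, its class is nef there.
Thus $\Tw_\eta(M)$ satisfies Definition \ref{def}, and uniqueness identifies it with the family of part (a). \epf

\section{A counterexample with H\"older potentials}\label{example}

We prove Theorem \ref{sharp}; fix $\gamma<1$. The class $\alpha$ will be an isotropic class on a Kummer surface $S$,
separated from the K\"ahler cone by infinitely many walls. The surface $M$ will be the deformation of $S$ with period
$[\Omega+\alpha]$. On this deformation the reflections in the walls are realized by isomorphisms, and we use them to
estimate the potentials.

In this section $\Omega$ and $\kappa$ refer to $S$. Isomorphisms act on cohomology by push-forward, and $\Lip(f)$ denotes
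$\sup\|Df\|$.

\subsection{Automorphisms of a Kummer surface}

Let $E$ be an elliptic curve, and $S$ the Kummer surface of $E\times E$, with a fixed K\"ahler metric. Write $C_p$ for the
exceptional curve over a $2$-torsion point $p$. Put $C:=C_0$ and $\delta:=[C]$. The use of translations acting on a rational
curve in a Kummer surface is borrowed from Dinh and Oguiso \cite{DO}. For standard facts on K3 surfaces, see \cite{H}.

If an automorphism of $S$ has an eigenvalue $\lambda>1$ on $H^{1,1}$, then it has nef isotropic eigenvectors with eigenvalues
$\lambda^{\pm1}$. They span irrational lines, and their common orthogonal complement in $H^{1,1}(S,\R)$ is negative definite.

\begin{lemma}\label{automorphisms}
There are symplectic automorphisms $f,k$ of $S$ such that:
\begin{itemize}
\item[(a)] $f$ fixes $C$ pointwise;
\item[(b)] $f$ has an eigenvalue $\lambda>1$ on $H^{1,1}(S)$, and $\Lip(f)^\gamma<\lambda$;
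\item[(c)] $k^2=1$, and $q(k\delta,e_\pm)>0$, where $e_\pm$ are the nef classes with $fe_\pm=\lambda^{\pm1}e_\pm$.
\end{itemize}
\end{lemma}

\pf {\bf Step 1: a translation.} The curves $x=0$, $y=0$, $y=x$, $y=-x$ in $E\times E$ meet each other transversally, and only at
$2$-torsion points. They give four disjoint smooth rational curves $L_1,\dots,L_4$ on $S$, each meeting $C$ once. The divisor
$2C+\sum L_i$ has Kodaira type $I_0^*$, so it is a fiber of an elliptic fibration.

Let $p,p'$ be distinct non-zero $2$-torsion points on $\{x=0\}$. Then $C_p$ and $C_{p'}$ are sections, meeting $L_1$ at different
points. Take $C_p$ as the zero section, and let $h$ be the translation by $C_{p'}$. It is symplectic and preserves each component of
our fiber. It fixes the four points $C\cap L_i$, so it is the identity on $C$. On the additive group $L_1\setminus C$ it is a
non-trivial translation, so the curves $h^m(C_p)$ are distinct. In particular, $h$ has infinite order on $\NS(S)$.

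Moreover, $q(hv,v)>0$ for every nef isotropic $v$ spanning an irrational line. Otherwise $hv$ is proportional to $v$. Pairing with the
fiber class gives $hv=v$. Then $h$ fixes the sum of these two classes, which has positive square, and so has finite order on $\NS(S)$.

\medskip

\noindent{\bf Step 2: a linear automorphism.} The matrix
$\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, with eigenvalues $\mu^{\pm1}$, $\mu>1$, induces a symplectic automorphism
$A$ which preserves every $C_p$. It has nef eigenvectors $v_\pm$ with eigenvalues $\mu^{\pm2}$; normalize them by $q(v_+,v_-)=1$. We claim
that
\[ \Lip(A^{\pm n})\leq\mu^{2n+o(n)}. \]
The limit of $\frac1n\log\Lip(A^n)$ is the supremum of the top Lyapunov exponents of the ergodic invariant measures (\cite{Sch}). If such
a measure does not charge the exceptional curves, its exponent is $\log\mu$, because by recurrence it can be computed in the flat metric.
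On an exceptional curve, $A$ acts as multiplication by $\mu^2$. An ergodic measure there sits at a fixed point, where the multipliers are
$\mu^{\pm2}$. The same applies to $A^{-1}$, and the claim follows.

\medskip

\noindent{\bf Step 3.} Put $f:=hA^{-n}hA^n$. It is the identity on $C$, and $\Lip(f)\leq\mu^{4n+o(n)}$. On $H^{1,1}$, the operators
$\mu^{-2n}A^{\pm n}$ converge to $x\mapsto q(x,v_\mp)v_\pm$. So $\mu^{-4n}f$ converges to an operator of rank one with trace
$q(hv_+,v_+)\,q(hv_-,v_-)>0$. Therefore $f$ has a real eigenvalue $\lambda$ asymptotic to a positive multiple of $\mu^{4n}$, and (b) holds
for large $n$.

Fix such $n$. The lattices $e_\pm^\bot\cap\NS(S)$ are negative definite, so they contain only finitely many $(-2)$-classes. Choose $m$ such
that $h^m(C_p)$ is orthogonal to neither of $e_\pm$. Let $\iota$ be the involution of $S$ induced by the translation by $p$ on $E\times E$.
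Then $k:=h^m\iota h^{-m}$ maps $C$ to $h^m(C_p)$, which proves (c). \epf

Choose $L$ with $\max(\lambda,\Lip f)<L<\lambda^{1/\gamma}$. Along $C$, the differential $Df$ is the identity on $TC$ and has determinant $1$.
It is thus unipotent, and $\sup_C\|Df^m\|=O(m)$. After replacing $f,\lambda,L$ by their $m$-th powers, we can find $\ell$ with
\begin{equation}\label{constants}
\sup_C\|Df\|<\ell,\qquad 2\ell\leq\lambda\ell\leq L,\qquad
\Lip(f)<L,\qquad L^\gamma<\lambda .
\end{equation}

\subsection{The flop and its differential}

Let $\mathcal Y\to B$ be the Kuranishi family of $S$. We take $B$ to be a small neighbourhood of $0$ in $H^{1,1}(S,\C)$, with the fiber $Y_z$
of period $[\Omega+z-\frac14q(z)\bar\Omega]$. Extend the metric of $S$ to a smooth family of K\"ahler metrics. All differentials below are
taken along the fibers. Near $S$, the automorphisms $f,k$ extend to biholomorphisms $F,K$, which map $Y_z$ to $Y_{fz}$ and $Y_{kz}$.

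Let $\sigma(x)=x+q(x,\delta)\delta$ be the reflection in $\delta$. We recall the Atiyah flop (\cite{At}, \cite{BW}, \cite[\S7]{BR}). The
contraction of $C$ extends to $\mathcal Y$, and the contracted family is pulled back from $B/\sigma$. Near the node it has the equation
\[
\det\mathsf X=0,\qquad
\mathsf X=\begin{pmatrix}x_1&x_3-\epsilon(z)\\x_3+\epsilon(z)&x_2\end{pmatrix},
\]
where $\epsilon(z)$ is $q(z,\delta)$ times a unit, and $\epsilon(\sigma z)=-\epsilon(z)$. The space $\mathcal Y$ is the small resolution
obtained by adjoining a line which contains the image of $\mathsf X$. Its exceptional locus $\mathcal C=\{\mathsf X=0\}$ is smooth of
codimension $2$, and is the union of the deformations of $C$.

The involution $z\mapsto\sigma z$ of the contracted family transposes $\mathsf X$. It gives a biholomorphism $\Sigma$ of
$\mathcal Y\setminus\mathcal C$. When $q(z,\delta)\neq0$, this is an isomorphism $Y_z\to Y_{\sigma z}$, acting on cohomology as $\sigma$.

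\begin{lemma}\label{block}
After shrinking $B$, there is a constant $c$ with the following property. If $z,fz,\dots,f^Nz\in B$ and $q(z,\delta)\neq0$, then
\[
\Lip\big(\Sigma F^N|_{Y_z}\big)\leq c\,\max\Big(L^N,\ \frac{\ell^N}{|q(z,\delta)|}\Big).
\]
\end{lemma}

\pf Let $\chi$ be a continuous function on $\mathcal Y$, equal to $|\mathsf X|$ near $\mathcal C$ and positive elsewhere. The image of a rank
one matrix is a smooth function of this matrix, homogeneous of degree zero. Therefore
\begin{equation}\label{flop}
\|D\Sigma\|\leq c/\chi,\qquad\text{and also}\qquad \chi\geq|q(z,\delta)|/c\ \text{ on }Y_z.
\end{equation}

The map $F$ preserves $\mathcal C$. The normal bundle of $\mathcal C$, restricted to $C$, has the subbundle $N_{C/S}=\mathcal O(-2)$, with
quotient $\mathcal O$. On the subbundle $F$ acts trivially, because $f$ is symplectic and fixes $C$ pointwise. On the quotient it acts
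trivially, because $q(fz,\delta)=q(z,\delta)$. Since $H^0(\mathcal O(-2))=0$, it acts trivially on the whole bundle. Hence
$(\chi\circ F)/\chi$ tends to $1$ as one approaches $C$.

Choose a neighbourhood $\mathcal U$ of $C$ in $\mathcal Y$ on which $\chi\circ F\geq\chi/2$ and $\|DF\|\leq\ell$. Shrink $B$ so that
$\|DF\|\leq L$ everywhere, and $\chi\circ F\geq1/c$ outside $\mathcal U$.

Let $y\in Y_z$ and $y_i=F^i(y)$. If $y_0,\dots,y_{N-1}\in\mathcal U$, then $\|DF^N(y)\|\leq\ell^N$, and \eqref{flop} gives the second term of
the maximum. Otherwise, let $i\leq N-1$ be the last index with $y_i\notin\mathcal U$, and put $j=N-1-i$. Then $\chi(y_N)\geq2^{-j}/c$ and
$\|DF^N(y)\|\leq L^{i+1}\ell^j$. So $\|D(\Sigma F^N)(y)\|\leq c^2L^{i+1}(2\ell)^j\leq c^2L^N$. \epf

\subsection{A class behind infinitely many walls}

Put $\psi:=k\sigma$, and fix a norm on $H^{1,1}(S,\R)$. Since $f\delta=\delta$, we have $q(e_\pm,\delta)=0$. Hence
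\[
q(\psi^{-1}x,e_+)=q(kx,e_+),\qquad q(\psi^{-1}x,\delta)=-q(x,k\delta).
\]
The class $ke_-$ is not proportional to $e_+$, because $q(ke_-,\delta)>0$. So the three linear forms $q(kx,e_+)$, $q(x,k\delta)$,
$q(x,\kappa)$ are positive at $x=e_-$. Choose a closed conical neighbourhood $\mathcal A$ of $e_-$ such that they are positive on
$\mathcal A\setminus0$. For $i\geq0$,
\[
f^{-i}\psi^{-1}x=\lambda^i\,\frac{q(kx,e_+)}{q(e_-,e_+)}\,e_-+O(|x|).
\]
Together with $q(f^{-i}\psi^{-1}x,e_+)=\lambda^iq(kx,e_+)$, this gives
\begin{equation}\label{growth}
|f^{-i}\psi^{-1}x|\asymp\lambda^i|x|\qquad(x\in\mathcal A,\ i\geq0),
\end{equation}
where $\asymp$ means equality up to a uniformly bounded factor. Recall that $q(k\delta,e_+)>0$ as well. So there is $N_0$ such that, for
$N\geq N_0$, the map $f^{-N}\psi^{-1}$ sends $\mathcal A\cup\{\delta\}$ into $\mathcal A$ and increases norms on $\mathcal A$.

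Let $N_j:=j!\,N_0$ and $w_j:=(\psi f^{N_j})\cdots(\psi f^{N_1})$. The closed cones $w_j^{-1}\mathcal A$ decrease, and each contains an
isotropic ray. Their intersection therefore contains an isotropic class $\alpha\neq0$. Put $\beta_j:=w_j\alpha\in\mathcal A$ and
$\beta_0:=\alpha$. Since $N_1+\dots+N_{j-1}=o(N_j)$, formula \eqref{growth} gives
\begin{equation}\label{wall}
-q(\beta_{j-1},\delta)=q(\beta_j,k\delta)\asymp|\beta_j|=\lambda^{-N_j+o(N_j)} .
\end{equation}

Let $\alpha_0=\alpha,\alpha_1,\alpha_2,\dots$ be obtained from $\alpha$ by applying one letter at a time: $N_1$ times $f$, then $\psi$, then
$N_2$ times $f$, then $\psi$, and so on. By \eqref{growth},
\[
|\alpha_i|=\lambda^{-i+o(i)},\qquad|\alpha_i|\leq c|\alpha| .
\]
Rescale $\alpha$ so that all $\alpha_i$ and $\sigma\alpha_i$ lie in a small ball, relatively compact in $B$. Define
\[ M:=Y_\alpha. \]
Its period is $[\Omega+\alpha]$. The class $\alpha$ has type $(1,1)$ on $M$ and, by continuity, lies in the closure of its positive cone.

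\begin{claim}\label{nofamily}
The class $\alpha$ is not nef on any $X\in\Mod$ with period $[\Omega]$.
\end{claim}

\pf The $(-2)$-classes $\delta_j:=w_j^{-1}\delta\in\NS(S)$, $j\geq1$, lie in $\mathcal A$, so $q(\delta_j,\kappa)>0$. By \eqref{wall}, the
numbers $q(\delta_j,\alpha)=q(\delta,\beta_j)$ are negative and tend to $0$. In particular, infinitely many $\delta_j$ are distinct. If $\alpha$
were nef on $X$, a K\"ahler class $x$ on $X$ would satisfy $q(\delta_j,x)<0$ for all $j$. But only finitely many walls of $(-2)$-classes meet
the compact segment $[\kappa,x]$ in the positive cone. \epf

A degenerate twistor family of $(M,\alpha)$ over $\C$ would have a fiber of period $[\Omega]$, at $t=-1$. So there is no such family.

\subsection{Regularity of the potentials}

It remains to find a positive current with $C^\gamma$ potentials in $\alpha$. By \eqref{richberg}, this also shows that $\alpha$ is nef on $M$,
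hence parabolic. We use the telescoping argument for Green currents (\cite{C}, \cite{DS}, \cite{FT2}), applied here to isomorphisms between
different surfaces.

Composing the maps $F$ and $K\Sigma$ in the order above, we get isomorphisms $G_i:M\to Y_{\alpha_i}$ which send $\alpha$ to $\alpha_i$. By Lemma
\ref{block}, \eqref{wall} and the inequality $\lambda\ell\leq L$, the $j$-th block $K\Sigma F^{N_j}$ has Lipschitz constant at most
$L^{N_j+o(N_j)}$. Each letter of an incomplete block contributes a factor at most $L$. Therefore
\begin{equation}\label{lipschitz}
\Lip(G_i)\leq L^{i+o(i)} .
\end{equation}

On a compact K\"ahler surface, the pseudoeffective cone is dual to the nef cone (\cite[Section 4]{Bou}). So $\alpha$ contains a closed positive
current $T$ on $M$. Let $\theta_i$ be the harmonic representative of $\alpha_i$ on $Y_{\alpha_i}$, so that $|\theta_i|\leq c|\alpha_i|$. Write
\[
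(G_i)_*T=\theta_i+dd^cu_i,\qquad\sup u_i=0 .
\]
The functions $u_i/|\alpha_i|$ are quasi-plurisubharmonic with a uniform constant, on a compact family of K\"ahler surfaces. They are thus bounded
in $L^p$ for each $p<\infty$. An isomorphism of K3 surfaces preserves the probability measure defined by the holomorphic $2$-form. Hence
$\|u_i\circ G_i\|_{L^p}\leq c_p|\alpha_i|$, and
\[
u_0=\sum_{i\geq0}v_i\ \text{ in }L^p(M),\qquad v_i:=u_i\circ G_i-u_{i+1}\circ G_{i+1}.
\]

We have $dd^cv_i=G_{i+1}^*\theta_{i+1}-G_i^*\theta_i$. So $v_i$ is smooth and, by \eqref{lipschitz},
\[
\|v_i\|_{L^p}\leq\lambda^{-i}e^{o(i)},\qquad
\|dd^cv_i\|_{L^\infty}\leq\lambda^{-i}L^{2i}e^{o(i)} .
\]
The interior $C^1$ estimate for the Laplacian, rescaled to balls of small radius $r$ in the real $4$-manifold $M$, gives
\[
\|v\|_{C^\gamma}\leq c\,r^{-\gamma}\big(r^{-4/p}\|v\|_{L^p}+r^2\|dd^cv\|_{L^\infty}\big).
\]
Taking $r=L^{-i}$, we get $\|v_i\|_{C^\gamma}\leq(L^{\gamma+4/p}/\lambda)^i\,e^{o(i)}$. By \eqref{constants}, these norms are summable when $p$ is
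large. Thus $u_0\in C^\gamma(M)$, and Theorem \ref{sharp} is proved. \epf

\end{document}
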